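\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\INF}{\mathrm{INF}}
\newcommand{\go}{\mathrm{go}}
\newcommand{\stp}{\mathrm{stop}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\rg}[1]{\mathsf{#1}}

\title{\large\bf\MakeUppercase{The Undecidability of Misspecified Learning}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a Bayesian agent who learns from her own choices with misspecified models converges to equilibrium. This question is undecidable, even with two outcomes and fixed numbers of actions and models. From any Turing machine we construct a decision problem in which the agent almost surely settles on the optimal action if and only if the machine prints infinitely often. Otherwise, with positive probability, her action frequencies diverge and stay away from every Berk--Nash equilibrium. The equivalence holds for every full-support prior, every nearly optimal policy, and all true distributions outside a set of arbitrarily small measure. It survives small changes in payoffs, and small changes in predictions that preserve agreements among models. It also holds for patient agents, and for correctly specified agents with limited cognitive capacity and a concern for misspecification. Consequently, no algorithm, and no finite system of inequalities in payoffs and relative entropies, characterizes convergence.
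\end{abstract}

\section{Introduction}

An agent who learns from her own choices determines which of her models are tested. If all of them are wrong, the evidence from one action can lead her to a second action whose evidence leads her back, and her behavior may never settle. The use of Berk--Nash equilibrium \citep{EP} as a long-run prediction therefore depends on knowing in which decision problems learning converges. Convergence has been established with two actions and under various monotonicity and dimensionality restrictions, and it is known to fail in examples. \citet{FM}, who add cognitive constraints and a concern for misspecification, leave open how to obtain tractable convergence conditions with three or more actions, and how to treat forward-looking agents. We show that there is no general criterion for convergence, in their model or in the Bayesian model that it extends.

For an illustration, take a manager who selects a production plan each week and then sees whether a rush order arrives. She has finitely many theories of how plans affect orders. All of them say that rush orders are rare, and all of them are wrong. One plan is objectively best, and if she used it for long enough she would become convinced of a theory that recommends it. An analyst who knows her payoffs, her theories, her prior and the true probabilities would like to know whether she is sure to end up with this plan.

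Our main result is that the analyst's problem is undecidable (Theorem \ref{thm:main}). For each Turing machine we construct a decision problem of this kind. If the machine prints infinitely often, the agent almost surely settles on the best action. If it does not, then with positive probability she abandons that action, her action frequencies have no limit, and none of their accumulation points is an equilibrium. The numbers of actions and models do not depend on the machine. It follows that convergence is strictly harder to decide than halting (Corollary \ref{cor:hard}), and that it is not described by any formula built from arithmetic, exponentials, logarithms and quantifiers over real numbers (Corollary \ref{cor:formula}).

Such a result would matter little if it required an exact prior or an exact coincidence among relative entropies, since one could then hope for a theory that excludes those cases. Our construction requires neither. It works for every full-support prior and for nearly the whole cube of true distributions. The agent may make small optimization errors in every period. Payoffs and predictions may be perturbed, provided that models which agree about an action continue to agree about it.

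The proof shows that Bayesian updating can carry out a computation. The posterior probabilities of some models record the current instruction, and the log odds among others serve as memory. Each observation moves these log odds by a random amount that the construction does not know, so they cannot be used to count. They can still be used for approximate arithmetic, because models that agree about an action move by the \emph{same} unknown amount. Restarting the computation at ever larger scales removes the effect of both the errors and the prior.

Finally, we apply the construction to other agents. In the model of \citet{FM}, convergence is undecidable even when the agent entertains the true model, although the same agent would always learn the best action if her capacity constraint were removed (Theorem \ref{thm:capacity}). For Bayesian agents, it remains undecidable at every discount factor (Theorem \ref{thm:patience}).

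\subsection{Related Work}

\paragraph{Convergence under misspecification.}
\citet{Berk} describes misspecified beliefs when data are exogenous. With endogenous data, \citet{Nyarko} and \citet{FRS} show that actions can cycle, and \citet{HKS} prove convergence in a one-dimensional class of problems. \citet{EPY} approximate action frequencies by a differential inclusion and give examples in which frequencies cycle. \citet{FLS} show that uniformly strict Berk--Nash equilibria are reached with high probability from suitable priors. \citet{BH} and \citet{FII} give conditions for local and global stability. Our result shows that the global conditions in this literature cannot be completed to an effective characterization that covers all finite problems.

\paragraph{Computational hardness of learning.}
The closest result in our setting is due to \citet{LO}. They prove generic convergence with two actions, give a divergent example with three, and derive a conditional quasi-polynomial lower bound for computing an approximate Berk--Nash equilibrium. We ask whether equilibrium is reached, and our impossibility result is unconditional. For the deterministic replicator dynamics in games, \citet{AFP} prove Turing completeness and \citet{Hirota} shows that basin probabilities can be noncomputable.

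\paragraph{Undecidability in stochastic systems.}
\citet{Gamarnik} proves that stability of constrained random walks is undecidable by storing the counters of a machine in the coordinates of the walk, and we borrow this idea; see also \citet{GK}. \citet{BK} prove undecidability for Hawkes processes. Their dichotomy, like ours, covers every initial state, and they also overcome noise by increasing the scale of the computation. Restarting a machine with a growing time budget, in order to handle arbitrary initial configurations, is a device of \citet{Blondel}. These constructions specify the coefficients of the system exactly. Ours must work when drifts, step sizes and decision thresholds are all uncertain.

\paragraph{Misspecification concern and cognitive constraints.}
\citet{Lanzani} makes the robustness parameter of \citet{HS} respond to statistical fit. \citet{FM} add a bound on the average complexity of the models used for choice, and characterize long-run behavior conditional on convergence. We take both models as given.

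\section{Framework}

\subsection{Primitives and data}

There is a finite set of actions $A$, the outcomes are $0$ and $1$, and the agent's payoff is $u(a,y)$. A \emph{model} is a vector $q\in(0,1)^A$, whose \emph{prediction} $q_a$ is the probability of outcome $1$ after action $a$. The agent entertains a finite class $Q$ of models, and we call $(u,Q)$ a \emph{decision problem}. The true model $p^\star\in(0,1)^A$ need not belong to $Q$. All priors have full support.

At date $t+1$ the agent holds the Bayesian posterior $\pi_t$, chooses $a_{t+1}$, and observes an outcome that equals $1$ with conditional probability $p^\star_{a_{t+1}}$. Her subjective expected payoff is
\[
U(a;\pi):=\sum_{q\in Q}\pi(q)\big[q_a u(a,1)+(1-q_a)u(a,0)\big].
\]
A \emph{policy} maps histories to actions. It is \emph{$\varepsilon$-optimal} if it always satisfies $U(a_{t+1};\pi_t)\ge\max_aU(a;\pi_t)-\varepsilon$. Let $\alpha_t$ be the empirical distribution of $a_1,\dots,a_t$.

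Write $D(q;\alpha):=\sum_a\alpha(a)R(p^\star_a\Vert q_a)$, where $R$ is the relative entropy between Bernoulli distributions. A distribution $\alpha\in\Delta(A)$ is a \emph{Berk--Nash equilibrium} if some belief supported on $\arg\min_qD(q;\alpha)$ makes every action in its support optimal. An action $a$ is a \emph{uniformly strict} equilibrium if it is the unique best reply to every minimizer of $D(\cdot;\delta_a)$.

\begin{definition}[Perturbation]
An \emph{$\varepsilon$-perturbation} of $(u,Q)$ changes each payoff and each prediction by at most $\varepsilon$, in such a way that two models with the same prediction for an action still have the same prediction for that action.
\end{definition}

Agreements among models are exclusion restrictions: they say that an action is uninformative about some comparison. A perturbation keeps these restrictions and is free to change every number.

\subsection{Computability}

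Fix a standard enumeration of Turing machines with a print instruction. Let $\INF$ be the set of $n\ge0$ such that machine $n$, started on a blank tape, prints infinitely often. This set is $\Pi^0_2$-complete \citep{Rogers}. In particular, it cannot be written as $\{n:\exists i\,\forall j\ P(n,i,j)\}$ with $P$ decidable, so neither it nor its complement can be listed by an algorithm. A property of decision problems is \emph{$\Pi^0_2$-hard} if an algorithm maps each $n$ to a problem that has the property exactly when $n\in\INF$.

A \emph{counter machine} has finitely many nonnegative integer counters and finitely many instructions. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not. Counter machines simulate Turing machines \citep{Minsky}. We can therefore fix one counter machine $\mathcal M$ that never halts and has a \emph{marked} instruction with the following property: started with $n$ in its first counter and zero in the others, $\mathcal M$ reaches the marked instruction infinitely often if and only if $n\in\INF$.

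\section{Long-Run Behavior}

Our problems have a distinguished action $a^\star$. We say that learning \emph{succeeds} on a path if $a_t=a^\star$ for all large $t$. It \emph{fails} if $a^\star$ is chosen only finitely often, $\alpha_t$ does not converge, and no accumulation point of $\alpha_t$ is a Berk--Nash equilibrium.

\begin{theorem}[Convergence is undecidable]\label{thm:main}
There are a finite set $A$, an action $a^\star\in A$, an integer $M$, and an algorithm with the following properties. Given $n\ge0$ and a rational $\underline p\in(0,1)$, the algorithm returns a rational decision problem with $M$ models and a rational $\varepsilon>0$. For every $\varepsilon$-perturbation of this problem, every $p^\star\in[\underline p,1)^A$, and every $\varepsilon$-optimal policy:
\begin{enumerate}
\item[\textnormal{(i)}] The action $a^\star$ is the unique objectively optimal action and is a uniformly strict Berk--Nash equilibrium. From every prior, learning almost surely either succeeds or fails.
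\item[\textnormal{(ii)}] If $n\in\INF$, learning succeeds almost surely from every prior.
\item[\textnormal{(iii)}] If $n\notin\INF$, learning fails with positive probability from every prior, and almost surely from a nonempty open set of priors.
\end{enumerate}
\end{theorem}

Part (i) shows that the difficulty does not lie in finding an equilibrium. Every problem in the family has the same efficient and uniformly strict equilibrium, and what varies is whether the agent is sure to reach it. By parts (ii) and (iii), the answer is the same for all priors and all true models in $[\underline p,1)^A$. Failure cannot be almost sure from every prior, because a uniformly strict equilibrium is reached with high probability from some priors \citep{FLS}.

Since success and failure are far apart, the theorem applies to several notions of convergence at once. In the next two results, $A$ and $M$ are fixed as above, every outcome is a fair coin toss, the prior is uniform, and the agent maximizes $U$ with ties broken in a fixed order.

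\begin{corollary}[No algorithm]\label{cor:hard}
Each of the following properties of a rational decision problem is $\Pi^0_2$-hard:
\textnormal{(a)} actions converge a.s.;
\textnormal{(b)} action frequencies converge a.s.;
\textnormal{(c)} a.s., all accumulation points of $\alpha_t$ are Berk--Nash equilibria;
\textnormal{(d)} average payoffs converge a.s.\ to the objective optimum.
The same is true if the property is required for all priors, or for some prior.
\end{corollary}

Thus every effective list of checkable sufficient conditions for convergence omits some convergent problem, and likewise for divergence. Nor can convergence be equivalent to the existence of a finite certificate, such as a Lyapunov function with rational coefficients, that passes an infinite list of computable tests. The next result makes no reference to algorithms.

\begin{corollary}[No formula]\label{cor:formula}
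None of \textnormal{(a)--(d)} is equivalent to a first-order formula in the entries of $(u,Q)$ built from real constants, $+$, $\times$, $<$, $\exp$, and quantifiers over $\R$.
\end{corollary}

Formulas of this kind can refer to relative entropies, expected likelihood ratios, eigenvalues and the set of equilibria, and they can quantify over beliefs and mixed actions.

\section{Computation by Bayesian Updating}

The proof of Theorem \ref{thm:main} has two steps, joined by a simple and imprecise kind of computer. We first show that a Bayesian agent can run any program for this computer. We then write a program that gives the right answer despite the imprecision.

\subsection{Programs}

A \emph{program} has a finite set $J$ of \emph{registers}, including an origin $\rg o$, and a finite set $\Sigma$ of \emph{states}, including a signal state $s^\star$. Each state $s$ is either \emph{raising} or \emph{lowering}, and has a set $S_s\subseteq J\setminus\{\rg o\}$ and a rational threshold $\theta_s\in(0,1)$. It offers two \emph{moves}, $\go_s$ and $\stp_s$, each with a successor state different from $s$.

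Registers carry weights $w_j>0$, with $w_{\rg o}=1$. The \emph{depth} of $j$ is $d_j:=-\log_2w_j$, and the \emph{share} of $S\subseteq J$ is $\sigma(S):=\sum_{j\in S}w_j/\sum_{j\in J}w_j$. Weights are \emph{normal} if all depths are nonnegative.

\begin{definition}[Run]
A \emph{run} starts from any state and any weights. It is an infinite sequence of moves, each made at the current state and followed by an outcome $y\in\{0,1\}$, such that:
\begin{enumerate}
\item[\textnormal{(R1)}] At a raising state, $\go_s$ requires $\sigma(S_s)\le2\theta_s$ and $\stp_s$ requires $\sigma(S_s)\ge\theta_s/2$. At a lowering state, the two requirements are interchanged.
\item[\textnormal{(R2)}] Outcome $1$ leads to the successor of the move. Outcome $0$ leaves the state unchanged.
\item[\textnormal{(R3)}] A stop move changes no weights. The move $\go_s$ multiplies the weights in $S_s$, and no others, by a common factor $\phi_s(y)\in[1/3,3]$. We have $\phi_s(0)<1<\phi_s(1)$ at raising states and $\phi_s(1)<1<\phi_s(0)$ at lowering states.
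\item[\textnormal{(R4)}] If a move is made infinitely often, outcome $1$ follows it with a positive limiting frequency. If the move is $\go_s$, the limiting average of $\log\phi_s(y)$ is positive when $s$ is raising and negative when $s$ is lowering.
\end{enumerate}
\end{definition}

A program has many runs, since it controls neither the factors $\phi_s$, nor the outcomes, nor the choice of move when both are allowed. A lowering state with $S_s=\varnothing$ allows only its stop move, and we call it \emph{idle}. When we say that a move returns to its own state, we mean that it does so through an idle state.

\subsection{Step 1: beliefs as registers}

\begin{proposition}[Bayesian agents run programs]\label{prop:embed}
From a program and a rational $\underline p\in(0,1)$, one can compute a rational decision problem with $4|\Sigma|+3$ actions and $|\Sigma|+|J|+1$ models, and a rational $\varepsilon>0$. The moves and a further action $a^\star$ are among the actions, and the registers are among the models. For every $\varepsilon$-perturbation, every $p^\star\in[\underline p,1)^A$, and every $\varepsilon$-optimal policy:
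\begin{enumerate}
\item[\textnormal{(i)}] The action $a^\star$ is uniquely objectively optimal and is a uniformly strict equilibrium.
\item[\textnormal{(ii)}] From every prior, a.s., either $a_t=a^\star$ for all large $t$, or $a^\star$ is chosen finitely often. In the second case, moves are chosen on a set of dates with positive lower density; from some date on they form a run, with weights $w_j=\pi_t(j)/\pi_t(\rg o)$, that visits $s^\star$ finitely often; and no accumulation point of $\alpha_t$ is a Berk--Nash equilibrium.
\item[\textnormal{(iii)}] If every run visits $s^\star$ finitely often, the second case has positive probability from every prior.
\item[\textnormal{(iv)}] If there are a state and a nonempty open set of weights from which no run visits $s^\star$, the second case has probability one from a nonempty open set of priors.
\end{enumerate}
\end{proposition}

The decision problem has a baseline model, one model for each register, and one model, called a \emph{flag}, for each state. The current state is the one whose flag is about twice as likely as the other flags. Either move at this state is a bet against outcome $1$. If the bet wins, the agent becomes slightly more confident in the current flag. If it loses, she transfers her confidence to the flag of the successor.

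Other actions, called \emph{trims}, become attractive when a flag is too likely or too unlikely, and their outcomes tend to return it to its range. An unlucky sequence of outcomes can push a flag arbitrarily far outside its range, but never across it. Noise therefore delays the program without corrupting its state. The action $a^\star$ is the one trim whose outcomes tend to confirm the belief that made it attractive, so each visit to $s^\star$ gives the agent a chance to settle on it.

\subsection{Step 2: arithmetic with unknown step sizes}

Numbers are stored as depths. Let $\vartheta:=1/(12|J|)$ and reserve a scratch register $\rg e$. We use three kinds of \emph{loop}.
\begin{itemize}
\item $\textsc{Raise}(S)$ is a raising state with set $S$ and threshold $\vartheta$. Its go move returns to it and its stop move exits.
\item $\textsc{Lower}(S,x)$, for an integer $x\ge0$, is a lowering state with set $S$ and threshold $\vartheta2^{-x}$. Its go move returns to it and its stop move exits.
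\item $\textsc{Transfer}(j,T)$, where $\{j\}$, $\{\rg e\}$ and $T$ are disjoint, has two states. The first lowers $T\cup\{\rg e\}$ with threshold $\vartheta/8$, and the second raises $\{j,\rg e\}$ with threshold $\vartheta$. Both go moves lead to the first state. The first stop move leads to the second state, and the second exits.
\end{itemize}
For each $i\in T$, every move of $\textsc{Transfer}(j,T)$ conserves
\begin{equation}\label{eq:conservation}
d_i+d_j-d_{\rg e},
\end{equation}
whatever the factors and the outcomes. If $d_{\rg e}$ starts near zero, then $d_j$ and $d_{\rg e}$ both end near zero. The loop therefore adds the old value of $d_j$ to $d_i$, with an error that does not grow with the number of moves.

\begin{lemma}[Approximate arithmetic]\label{lem:arith}
Each of the following operations has a program fragment, using four scratch registers, whose only cycles are those within the loops above: assigning an integer constant $x\ge0$ to a depth, adding one depth to another, doubling, subtracting with truncation at zero, comparing two depths, and normalizing. There is a constant $C_0$, depending only on $|J|$, such that in every run:
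\begin{enumerate}
\item[\textnormal{(i)}] The fragment is eventually left, from any of its states and any weights.
\item[\textnormal{(ii)}] If the fragment is entered with normal weights, it ends with normal weights, and every non-scratch depth is within $C_0$ of the exact result. A comparison is correct if its operands differ by more than $C_0$.
\item[\textnormal{(iii)}] Normalizing makes any weights normal, and changes normal depths by at most $C_0$.
\end{enumerate}
The constant $x$ enters its fragment only through one threshold, which equals $\vartheta2^{-x}$.
\end{lemma}

Errors accumulate across operations, so the program proceeds in rounds. A round at scale $g$ represents a counter value $m$ by a depth near $2gm$, and simulates $\mathcal M$ from the beginning for about $\log_2g$ steps. Its errors are of order $(\log g)^2$, which is small relative to $g$. The scale increases from round to round. Meanwhile, a separate register is doubled at every step, so that single loops repeatedly occupy a fixed fraction of the history and frequencies cannot converge.

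\begin{proposition}[A program that corrects itself]\label{prop:program}
From $n$ one can compute a program, which depends on $n$ only through one threshold, such that:
\begin{enumerate}
\item[\textnormal{(i)}] If $n\in\INF$, every run visits $s^\star$ infinitely often.
\item[\textnormal{(ii)}] If $n\notin\INF$, every run visits $s^\star$ finitely often, and there are a state and a nonempty open set of weights from which no run visits $s^\star$.
\item[\textnormal{(iii)}] In every run, the empirical distribution of moves fails to converge.
\end{enumerate}
\end{proposition}

\section{Application: Cognitive Constraints and Patience}

\paragraph{Capacity and misspecification concern.}
In \citet{FM}, each model has a complexity $k(q)\ge0$ and the agent has capacity $K$. Her recognition distribution $\eta_t$ minimizes $R(\eta\Vert\pi_t)$ subject to $\E_\eta[k]\le K$. She chooses an action that maximizes $V_{\lambda_t}(\cdot;\eta_t)$, where
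\[
V_\lambda(a;\eta):=-\frac1\lambda\sum_q\eta(q)\log\E_{q_a}\big[e^{-\lambda u(a,y)}\big],
\qquad
\lambda_t:=\frac{\mathrm{LLR}_t+\psi_t}{ct},
\]
with $V_0:=U$ and $\lambda_0:=0$. Here $c>0$, $\mathrm{LLR}_t$ is the log ratio of the unrestricted maximum likelihood to the maximum likelihood in her class, and $\psi_t\in[0,t]$ adjusts for payoff shortfalls. Dropping the capacity constraint and setting $\psi_t=0$ gives the likelihood-ratio agent of \citet{Lanzani}.

Among other conditions, equilibrium in these models requires that all actions in the support of $\alpha$ maximize $V_\tau(\cdot;\eta)$ for one feasible $\eta$, where $0\le\tau\le[\min_qD(q;\alpha)+1]/c$. In the next result, failure is defined with this notion of equilibrium.

\begin{theorem}[Limited capacity under correct specification]\label{thm:capacity}
Given $n$, $\underline p$, and rational $c,K>0$, one can compute a rational problem $(u,Q)$, with $A$ and $M$ as in Theorem \ref{thm:main}, and a number $\bar k>K$ with the following properties. Let $p^\star\in[\underline p,1)^A$, and give the agent the class $Q\cup\{p^\star\}$, with $k=0$ on $Q$ and $k(p^\star)=\bar k$.
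\begin{enumerate}
\item[\textnormal{(i)}] With capacity $K$, conclusions \textnormal{(ii)} and \textnormal{(iii)} of Theorem \ref{thm:main} hold.
\item[\textnormal{(ii)}] With capacity $\bar k$, learning succeeds almost surely, for every $n$ and every prior.
\end{enumerate}
The conclusions in \textnormal{(i)} also hold for the likelihood-ratio agent with class $Q$.
\end{theorem}

In both parts the posterior concentrates on the true model. With limited capacity, however, the agent must keep weight on the simple models, and their relative weights continue to respond to the data. The capacity constraint alone thus turns a problem with a known answer into an undecidable one.

\paragraph{Forward-looking agents.}
Now return to the Bayesian agent, and let her maximize subjective expected payoffs discounted by $\delta<1$.

\begin{theorem}[Patience]\label{thm:patience}
Given also a rational $\bar\delta\in(0,1)$, the problem in Theorem \ref{thm:main} can be chosen so that all its conclusions hold for every policy that is optimal for some discount factor $\delta\in[0,\bar\delta]$.
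\end{theorem}

The reason is that the agent expects to learn very slowly. She regards the informative outcome as rare, so she sees little value in experimenting, although that outcome is in fact common.

\section{Conclusion}

Whether misspecified learning converges cannot be determined from the primitives by any algorithm or any finite formula of the kind in Corollary \ref{cor:formula}. The obstacle remains when the prior, the true distribution and the payoffs are generic, and limited cognitive capacity creates it even under correct specification. An exact convergence criterion must therefore restrict the class of decision problems.

Our result leaves room for two such restrictions. The number of actions in the construction is fixed but large, and we do not know whether convergence is decidable with three. The construction also uses exact agreements among models, and we do not know whether the conclusion survives when every action distinguishes every pair of models.

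\appendix

\section{Appendix: Proofs of main results}

The proofs of Lemma \ref{lem:arith} and the corollaries are in Appendix \ref{app:omitted}.

\subsection{Proof of Proposition \ref{prop:embed}}

\paragraph{The decision problem.}
Let $N:=|\Sigma|\ge2$. The models are a baseline $b$, a flag $f_s$ for each $s\in\Sigma$, and the registers.\footnote{We treat $Q$ as an indexed family. In the program of Proposition \ref{prop:program}, any two registers are separated by some $S_s$, so all the models are distinct.} Let $F$ be the set of flags and $f^\star:=f_{s^\star}$. A \emph{block} $B$ is either a single flag or the set $J$. Its range $[\ell_B,h_B]$ is $[1,2]$ for a flag and $[1/10,1/8]$ for $J$. Set
\[
\bar\zeta:=\frac{\min_s\theta_s}{1000},\quad
\zeta:=\frac{\bar\zeta}{20N},\quad
L:=\frac{\zeta}{20(N+1)},\quad
\Gamma_1:=\frac4{\zeta L},\quad
\Gamma_2:=\frac{2\Gamma_1}{\zeta L},\quad
\kappa:=\frac{\underline p\,\zeta}{10}.
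\]
For a belief $\pi$ and a set of models $S$, define
\[
z(S):=\pi(S)/L,\qquad x(S):=z(S)/\pi(b).
\]
Choices depend on $z$, while an observation multiplies $x(q)$ by the likelihood ratio of $q$ against $b$.

Predictions have the form $q_a=\kappa\,r_a(q)$. The table lists the actions, the ratios $r_a(q)$ that differ from $1$, and the subjective values. In the first two rows $s'$ is the successor of the move, and $r_s$ equals $2$ at raising states and $1/2$ at lowering states.
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Action & Ratios & Value $U^0(a;\pi)$\\ \hline
$\stp_s$ & $\frac13$ on $f_s$; $3$ on $f_{s'}$ & $\frac23z(f_s)-2z(f_{s'})$\\
$\go_s$ & $\frac13$ on $f_s$; $3$ on $f_{s'}$; $r_s$ on $S_s$ & $\frac23z(f_s)-2z(f_{s'})-(r_s-1)\big(z(S_s)-\theta_s/10\big)$\\
reset & $\frac13$ on $F$ & $\Gamma_1\big(z(F)-N-1-\bar\zeta/2\big)$\\
$\up_B$ & $1+\zeta$ on $B$ & $\Gamma_2\big(\ell_B-z(B)\big)$\\
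$\dn_B$, $B\ne\{f^\star\}$ & $1-\zeta$ on $B$ & $\Gamma_2\big(z(B)-h_B\big)$\\
$a^\star:=\dn_{f^\star}$ & $3$ on $f^\star$ & $\Gamma_2\big(z(f^\star)-2\big)$
\end{tabular}
\end{center}
The actions in the last three rows are the trims. Each value can be written as
\[
U^0(a;\pi)=\gamma_a-\beta_a\sum_q\pi(q)\big(r_a(q)-1\big).
\]
Here $\beta_a$ equals $1/L$ for moves, $3\Gamma_1/(2L)$ for the reset, $-\Gamma_2/(2L)$ for $a^\star$, and $\Gamma_2/(\zeta L)$ for the other trims. In every case $|\beta_a|\ge\max\{1,|\gamma_a|\}$. These values are generated by the payoffs
\[
u(a,y):=\gamma_a-\beta_a(y/\kappa-1).
\]

The likelihood ratio of $q$ against $b$ is $r_a(q)$ after outcome $1$, and is within $\zeta/2$ of $1$ after outcome $0$. We can therefore compute a rational $\varepsilon\in(0,\zeta/2]$ such that, in every $\varepsilon$-perturbation:
\begin{itemize}
\item predictions lie in $(0,4\kappa)$ and keep their order for each action;
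\item these likelihood ratios are within $\zeta/2$ of $r_a(q)$ after outcome $1$, and within $\zeta$ of $1$ after outcome $0$;
\item $|U(a;\pi)-U^0(a;\pi)|\le\zeta/4$ for all $a$ and $\pi$.
\end{itemize}
Models with the same $r_a$ keep exactly the same likelihood ratios. If $r_a(q)\ne1$, the ratios after the two outcomes lie on opposite sides of $1$.

Call $a$ \emph{admissible} at $\pi$ if $U^0(a;\pi)\ge\max_{a'}U^0(a';\pi)-\zeta$. Every $\varepsilon$-optimal action in the perturbed problem is admissible. The rest of the proof uses no other property of the policy, and it remains valid if the construction uses a smaller $\kappa$.

\begin{lemma}[Admissible actions]\label{lem:adm}
At every belief:
\begin{enumerate}
\item[\textnormal{(i)}] If $\dn_B$ is admissible, $z(B)\ge h_B-\zeta$. If $\up_B$ is admissible, $z(B)\le\ell_B+\zeta$.
\item[\textnormal{(ii)}] If a move or the reset is admissible, $\ell_B-\zeta\le z(B)\le h_B+\zeta$ for all $B$.
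\item[\textnormal{(iii)}] If the reset is admissible, $z(F)\ge N+1+\bar\zeta/2-\zeta$. If a move is admissible, $z(F)\le N+1+\bar\zeta/2+\zeta$.
\item[\textnormal{(iv)}] If a move, the reset, or an up trim is admissible, then $z(B)\le4$ and $z(B)\le x(B)\le z(B)+\zeta$ for all $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of a move has absolute value at most $3/L$, and that of the reset at most $\Gamma_1/L$. Since $\Gamma_1\zeta\ge3/L+\zeta$ and $\Gamma_2\zeta\ge\Gamma_1/L+\zeta\ge 3/L+\zeta$, comparing the rows of the table gives (i)--(iii). If $\up_{B'}$ is admissible, comparison with $\dn_B$ gives $z(B)\le h_B+\ell_{B'}+\zeta\le4$. Together with (ii), this gives $z(B)\le4$ in all the cases in (iv). Hence $\pi(b)\ge1-4(N+1)L=1-\zeta/5$, and $x(B)\le z(B)(1+\zeta/4)\le z(B)+\zeta$.
\end{proof}

A trim of $B$ changes neither the weights $w_j$ nor $x(B')$ for $B'\ne B$. By Lemma \ref{lem:adm} and the bounds on likelihood ratios,
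\begin{equation}\label{eq:trim}
\begin{aligned}
x(B)&\ge h_B-5\zeta&&\text{before and after each play of }\dn_B,\\
x(B)&\le\ell_B+5\zeta&&\text{before and after each play of }\up_B.
\end{aligned}
\end{equation}
The first line includes $a^\star$. Note that $\ell_B+5\zeta<h_B-5\zeta$.

Say that a belief \emph{stores $s$ with accuracy $\xi$} if $x(f_s)\ge2-\xi$ and $x(f)\le1+\xi$ for every other flag $f$.

\begin{lemma}[Storage]\label{lem:store}
Suppose the belief stores $s$ with accuracy $\xi\in[5\zeta,\bar\zeta]$.
\begin{enumerate}
\item[\textnormal{(i)}] After an admissible trim, it still stores $s$ with accuracy $\xi$.
\item[\textnormal{(ii)}] An admissible move is $\go_s$ or $\stp_s$, and satisfies \textnormal{(R1)}. After outcome $0$ the belief stores $s$, and after outcome $1$ it stores the successor $s'$, with accuracy $\xi$. In the latter case, $\up_{f_s}$ and $\dn_{f_{s'}}$ must both be played before any further move or reset.
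\item[\textnormal{(iii)}] If $\xi=5\zeta$, the reset is not admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:trim}, the only flag that can be trimmed down is $f_s$, and it stays at or above $2-5\zeta$. Only the other flags can be trimmed up, and they stay at or below $1+5\zeta$.

(ii) By Lemma \ref{lem:adm}, $z(f_s)\ge2-2\bar\zeta$, every other flag has $|z(f)-1|\le\bar\zeta$, and $z(J)\in[0.099,0.126]$. So $\stp_s$ has value at least $-2/3-4\bar\zeta$, while a move at another state has value at most $-4/3+3\bar\zeta+0.126$. The latter is not admissible.

The flag terms in the values of $\go_s$ and $\stp_s$ differ by at most $4\bar\zeta$. Hence $(r_s-1)(z(S_s)-\theta_s/10)$ is at most $5\bar\zeta$ if $\go_s$ is admissible, and at least $-5\bar\zeta$ if $\stp_s$ is. Recall that $|r_s-1|\ge1/2$ and $\bar\zeta\le\theta_s/1000$. At a raising state, it follows that $\go_s$ requires $z(S_s)\le0.11\theta_s$ and $\stp_s$ requires $z(S_s)\ge0.09\theta_s$. At a lowering state these requirements are interchanged. Dividing by $z(J)$ gives (R1).

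The move changes no flags except $f_s$ and $f_{s'}$. Outcome $0$ raises $x(f_s)$ and lowers $x(f_{s'})$. After outcome $1$, we have $x(f_s)\le0.34(2+2\zeta)<0.7$ and $x(f_{s'})\ge2.9(1-\zeta)>2.8$. So $s'$ is stored. By Lemma \ref{lem:adm}(ii) and (iv), no move or reset is admissible until both flags have been trimmed.

(iii) If the reset were admissible, then
\[
z(F)\le(2+\zeta)+(N-1)(1+5\zeta)<N+1+\bar\zeta/2-\zeta,
\]
which contradicts Lemma \ref{lem:adm}(iii).
\end{proof}

We now prove the proposition. Generate outcomes from independent i.i.d.\ sequences, one for each action, with the $i$th play of an action revealing the $i$th term of its sequence. The function $q\mapsto p\log q+(1-p)\log(1-q)$ increases on $(0,p)$ and decreases on $(p,1)$. All predictions are below $p^\star_a$, so under action $a$ the expected log likelihood ratio of $q$ against $b$ has the sign of $r_a(q)-1$. We work on the event that the strong law holds for every action. On this event the moves satisfy (R4), and they satisfy (R3) by construction.

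\paragraph{Step 1: the action $a^\star$.}
Since $p^\star_a/\kappa\ge10$, the true expected payoff before perturbation is at least $8$ for $a^\star$ and at most $-8$ for every other action. The perturbation changes these by at most $\varepsilon$. Under $a^\star$ the unique best-fitting model is $f^\star$. At the belief concentrated on $f^\star$ we have $z(f^\star)=1/L>4$, and $z(B)=0$ for all other blocks. By Lemma \ref{lem:adm}, only $a^\star$ is admissible there. This proves (i).

\paragraph{Step 2: the number of trims.}
Let $n_t$ be the number of moves and resets up to date $t$. We claim that each trim other than $a^\star$ is played at most $C(1+n_t)$ times by date $t$, where $C$ depends on the path but not on $t$.

For $\dn_B$, consider $\Phi:=\max\{\log x(B),\log(h_B-5\zeta)\}$. By \eqref{eq:trim}, a play of $\dn_B$ changes $\Phi$ by exactly its log likelihood ratio, and no other trim changes $\Phi$. A move or reset changes $\Phi$ by at most $2$. Since $\Phi$ is bounded below, the log likelihood ratios generated by $\dn_B$ sum to at least a constant minus $2n_t$. Their mean is negative, so the strong law gives the claim. For $\up_B$, argue symmetrically with $\min\{\log x(B),\log(\ell_B+5\zeta)\}$.

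\paragraph{Step 3: the number of resets.}
After a reset with outcome $1$, every flag has $x(f)<0.7$. By \eqref{eq:trim}, subsequent trims keep all flags at or below $1+5\zeta$. By Lemma \ref{lem:adm}(iii), the next action that is not a trim, if there is one, is therefore a move. If this move has outcome $1$, its successor is stored with accuracy $5\zeta$, and by Lemma \ref{lem:store} there is never another reset. So, whenever a reset is chosen, the conditional probability of a later reset is at most $1-\underline p^2$. Hence there are a.s.\ finitely many resets.

\paragraph{Step 4: paths with infinitely many plays of $a^\star$.}
Let $X_i$ be the change in $\log x(f^\star)$ produced by the $i$th outcome of $a^\star$. The $X_i$ are i.i.d.\ with positive mean. So with positive probability the $i$th outcome is $1$ and $X_{i+1}+\dots+X_m\ge0$ for all $m>i$. By the ergodic theorem, this a.s.\ happens for some $i$.

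After that play of $a^\star$, we have $x(f^\star)\ge2.9(2-5\zeta)>5$. While $x(f^\star)>5$, Lemma \ref{lem:adm} excludes moves, the reset and $\up_{f^\star}$, so only $a^\star$ changes $x(f^\star)$. Hence $x(f^\star)>5$ forever, and $n_t$ is bounded. By Step 2, $a_t=a^\star$ for all large $t$.

\paragraph{Step 5: paths with finitely many plays of $a^\star$.}
By Steps 2 and 3, moves have positive lower density. Take a move after the last reset that has outcome $1$, and let $s'$ be its successor. This move gives $x(f_{s'})>2.8$, so by \eqref{eq:trim} we have $x(f_{s'})\ge2-5\zeta$ when the next move is chosen. At that date, Lemma \ref{lem:adm} implies that every other flag satisfies
\[
z(f)\le(N+1+\bar\zeta/2+\zeta)-(2-6\zeta)-(N-2)(1-\zeta)=1+\bar\zeta/2+(N+5)\zeta.
\]
Thus $x(f)\le1+\bar\zeta$, and $s'$ is stored with accuracy $\bar\zeta$. By Lemma \ref{lem:store}, the moves from then on form a run. Every entry into $s^\star$ is followed by a play of $a^\star$, so the run visits $s^\star$ finitely often.

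Suppose that $\alpha_{t_i}\to\alpha$. Then $\alpha$ gives positive weight to a move at some state $s$. By (R4), the numbers of exits from $s$ and of entries into $s$ by date $t_i$ are eventually at least a positive multiple of $t_i$. By Lemma \ref{lem:store}(ii), $\alpha$ gives positive weight to both $\up_{f_s}$ and $\dn_{f_s}$. By Lemma \ref{lem:adm}(i),
\begin{equation}\label{eq:nobelief}
\text{no belief makes all actions in the support of $\alpha$ admissible.}
\end{equation}
So $\alpha$ is not a Berk--Nash equilibrium. With Step 4, this proves (ii).

\paragraph{Step 6: parts (iii) and (iv).}
Let $\mathbb P$ be the law of the outcome sequences. Let $\mathbb P'$ be their law when $p^\star_{a^\star}$ is replaced by a positive number below all predictions. Under $\mathbb P'$ the $X_i$ have negative mean, so Step 2 also covers $a^\star$, and Step 3 is unchanged. As in Step 5, the moves eventually form a run, $\mathbb P'$-a.s. Under the hypothesis of (iii), this run eventually avoids $s^\star$. From then on $x(f^\star)\le1+\bar\zeta$, so $a^\star$ is not admissible.

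Hence, for some $m$, the event that $a^\star$ is played at most $m$ times has positive $\mathbb P'$-probability. This event is determined by the first $m$ outcomes of $a^\star$ and the sequences of the other actions. The laws of these variables under $\mathbb P$ and $\mathbb P'$ are equivalent, so the event has positive $\mathbb P$-probability. This proves (iii).

For (iv), let $s$ be the given state. Consider the priors with $x(f_s)>2$, with $x(f)<1$ for all other flags, and with register weights in the given open set. They form a nonempty open set and store $s$ with accuracy $5\zeta$. By Lemma \ref{lem:store}, there is no reset and the moves satisfy (R1)--(R3) from the start. Any finite sequence of such moves extends to a run, by taking allowed moves with outcome $1$ thereafter. So $s^\star$ is never stored and $a^\star$ is never played. \qed

\subsection{Proof of Proposition \ref{prop:program}}

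\paragraph{The program.}
Besides the origin and the scratch registers, there are registers $\rg G$ (the scale), $\rg T$ (a timer) and $\rg H$, one register $\rg C_m$ for each counter of $\mathcal M$, and one register into which constants are assigned when needed. We use the name of a register for its depth. A \emph{pointer}, which is part of the state, ranges over the instructions of $\mathcal M$ and an extra instruction, \emph{load}. Let $\Lambda$ be an even integer, chosen below, and let $I_n:=(3\cdot2^{n-1}-1)\Lambda$.

A \emph{round} assigns $0$ to $\rg T$ and to each $\rg C_m$, sets the pointer to load, and then repeats the following \emph{tick}.
\begin{enumerate}
\item Normalize.
\item Set $\rg G:=\rg G+\Lambda$, $\rg T:=2\rg T+\Lambda$, and $\rg H:=2\rg H+\Lambda$.
\item Execute the current instruction and update the pointer.
\begin{itemize}
\item For load: if $\rg T\le I_n$, add $\rg G$ twice to $\rg C_1$ and stay at load; otherwise move to the first instruction of $\mathcal M$.
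\item For an increment of counter $m$: add $\rg G$ twice to $\rg C_m$.
\item For a test of counter $m$: if $\rg C_m\le\rg G$, take the zero branch; otherwise subtract $\rg G$ twice from $\rg C_m$ and take the other branch.
\end{itemize}
\item If $\rg T\le\rg G$, begin another tick. Otherwise begin a new round, first passing through the idle state $s^\star$ if the pointer is at the marked instruction.
\end{enumerate}
All operations and comparisons use the fragments of Lemma \ref{lem:arith}. We count the assignments at the start of a round as part of its first tick. A tick contains boundedly many operations. So, starting from normal weights, the total error that it adds to any non-scratch depth and the tolerance of its comparisons are bounded by a constant $C$ that is independent of $\Lambda$ and $n$. Fix $\Lambda\ge1000C$. The program then depends on $n$ only through the threshold $\vartheta2^{-I_n}$.

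\paragraph{Step 1: rounds end.}
Fix a run. By Lemma \ref{lem:arith}, every tick ends, and after the first complete normalization the weights are normal at the end of every operation. Each later tick increases $\rg G$ by an amount in $[0.99\Lambda,1.01\Lambda]$ and takes $\rg H$ to at least $2\rg H+0.99\Lambda$. Within a round, $\rg T$ grows in the same way as $\rg H$. So $\rg T$ outgrows $\rg G$, and every round ends. Call a round \emph{proper} if it starts with normal weights. All but finitely many rounds are proper.

\paragraph{Step 2: rounds at large scales are correct.}
Consider a proper round that starts with $\rg G=g$. In its $i$th tick, $|\rg G-g|\le2\Lambda i$, and each comparison involving $\rg T$ gives the exact answer for some value
\begin{equation}\label{eq:timer}
\rg T\in\big[0.99(2^i-1)\Lambda,\ 1.01(2^i-1)\Lambda\big].
\end{equation}
The number of ticks in the round is therefore $O(\log(g+2))$, and it tends to infinity with $g$. The interval in \eqref{eq:timer} lies below $I_n$ for $i\le n$ and above $I_n$ for $i=n+1$. So load increments the first counter exactly $n$ times, unless the round ends earlier.

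Define the \emph{exact computation} to consist of $n$ increments of the first counter, one step that leaves load, and then the steps of $\mathcal M$. Suppose that the first $i$ ticks follow the exact computation. Tick $i'$ adds at most $4\Lambda i'+C\le5\Lambda i'$ to the distance between $\rg C_m$ and $2g$ times the exact value of counter $m$; truncation at zero cannot increase this distance. After $i$ ticks the distance is thus at most $5\Lambda i^2$, and a test in the next tick is correct if $g>10\Lambda(i+1)^2$. Since $i=O(\log(g+2))$, there is $g_0$ such that every proper round with $g\ge g_0$ follows the exact computation throughout.

\paragraph{Step 3: signals.}
Let $g_r$ be the initial value of $\rg G$ in round $r$. For proper rounds,
\[
0.99\Lambda\le g_{r+1}-g_r\le O(\log(g_r+2)),
\]
so $g_r\to\infty$ and $g_{r+1}/g_r\to1$. Hence, for every large $i$, some $g_r$ lies in $[0.6\cdot2^i\Lambda,\,0.9\cdot2^i\Lambda]$. By \eqref{eq:timer}, that round has exactly $i$ ticks.

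Thus the lengths of the rounds tend to infinity and take every sufficiently large value. A late round of length $i$ visits $s^\star$ if and only if the exact computation is at the marked instruction after $i$ steps. So the run visits $s^\star$ infinitely often if and only if $n\in\INF$.

If $n\notin\INF$, choose $\bar g\ge g_0$ so that every proper round with $g>\bar g$ lasts beyond the last marked step of the exact computation. Start at the beginning of a round, with all depths other than $d_{\rg o}$ positive and with $\rg G>\bar g$. Then every round is proper and has $g>\bar g$, so no run visits $s^\star$. This proves (i) and (ii).

\paragraph{Step 4: frequencies.}
Let $m_i$ be the number of moves in the first $i$ ticks of the run, counted across rounds. A move changes a depth by at most $\log_23$, and $\rg H$ eventually at least doubles in each tick. So $m_i$ is eventually at least a positive multiple of $2^i$, and $m_{i+1}\ge1.5m_i$ for infinitely many $i$.

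A tick consists of boundedly many passages, each through one loop or through one state outside the loops. Hence there are $\rho>0$ and a fixed loop or state in which the run spends the whole interval of moves $[m,(1+\rho)m]$, for arbitrarily large $m$.

Suppose that the empirical distribution of moves converges to $\mu$. Its analogue within these intervals also converges to $\mu$, so $\mu$ is supported on the moves of that loop or state. By (R4), the number of changes of state in these intervals is at least a positive multiple of $m$. So it is a loop. Each circuit of a loop contains a go move, so $\mu$ gives positive weight to a go move.

By (R3) and (R4), the depth of $j$ after $m$ moves, divided by $m$, converges to
\[
-\sum_{s:\,j\in S_s,\ \mu(\go_s)>0}\mu(\go_s)\,\bar\phi_s,
\]
where $\bar\phi_s$ is the limiting average of $\log_2\phi_s(y)$. Suppose that $\mu$ gives positive weight to a raising go move. Some register is affected by this move and by no other move of the loop. Its depth tends to $-\infty$, which contradicts normality at the ends of ticks. So the only go move with positive weight is a lowering move $\go_s$. But then all depths in $S_s$ tend to $+\infty$, so $\sigma(S_s)\to0$, and (R1) eventually forbids $\go_s$. This contradiction proves (iii). \qed

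\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:embed} to the program of Proposition \ref{prop:program}. The sets $\Sigma$ and $J$, and therefore $A$ and $M$, do not depend on $n$ or $\underline p$.

The first case of Proposition \ref{prop:embed}(ii) is success. In the second case, moves have positive lower density, so convergence of $\alpha_t$ would imply convergence of the empirical distribution of moves. Proposition \ref{prop:program}(iii) excludes this, so the second case is failure. With Proposition \ref{prop:embed}(i), this proves (i).

If $n\in\INF$, Proposition \ref{prop:program}(i) rules out the second case, which proves (ii). If $n\notin\INF$, Proposition \ref{prop:program}(ii) supplies the hypotheses of Proposition \ref{prop:embed}(iii) and (iv), which prove (iii). \qed

\subsection{Proof of Theorem \ref{thm:capacity}}

Take the unperturbed problem of Theorem \ref{thm:main}, let $\Delta$ be the range of its payoffs, and multiply the payoffs by $\omega>0$. Every model in $Q$ gives every outcome probability at least $\kappa/3$. So $\lambda_t$, and the concern $\tau$ in any equilibrium, are at most $\bar\lambda:=(1+3/\kappa)/c$. Choose rational $\omega$ and $\bar k>K$ such that
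\[
\bar\lambda\omega\Delta^2/8\le\zeta/4
\qquad\text{and}\qquad
K\Delta/\bar k\le\zeta/4.
\]
By Hoeffding's lemma, the robust value of an action under any model differs from its expected payoff by at most $\lambda\omega^2\Delta^2/8$. A feasible $\eta$ has $\eta(p^\star)\le K/\bar k$. Therefore, for every feasible $\eta$, every $\lambda\le\bar\lambda$ and every $a$,
\[
\big|V_\lambda(a;\eta)/\omega-U^0\big(a;\eta(\cdot\mid Q)\big)\big|\le\zeta/2.
\]
So every maximizer of $V_\lambda(\cdot;\eta)$ is admissible at $\eta(\cdot\mid Q)$.

The capacity constraint restricts only $\eta(p^\star)$. By the chain rule for relative entropy, $\eta_t(\cdot\mid Q)=\pi_t(\cdot\mid Q)$. This is the posterior of a Bayesian agent with class $Q$ and prior $\pi_0(\cdot\mid Q)$. The agent's choices are always admissible at that posterior, so the proof of Theorem \ref{thm:main} applies. In any equilibrium, all actions in the support are admissible at the single belief $\eta(\cdot\mid Q)$. By \eqref{eq:nobelief}, no accumulation point is an equilibrium when $a^\star$ is played finitely often. This proves (i). The argument for the likelihood-ratio agent is the same, with $\eta_t=\pi_t$ on $Q$.

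With capacity $\bar k$, the constraint is slack and $\eta_t=\pi_t$. Every model in $Q$ differs from $p^\star$ at every action, so $\pi_t(p^\star)\to1$ a.s.\ by the strong law. The true expected payoff of $a^\star$ exceeds that of every other action by at least $16\omega$, while robust values differ from expected payoffs by at most $\omega\zeta/4$. So $a^\star$ is eventually the unique choice, which proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:patience}}

The bound $\bar U:=1+\max_{a,\pi}|U^0(a;\pi)|$ on subjective expected payoffs does not depend on $\kappa$. Reduce $\kappa$ so that $16\bar U\kappa/(1-\bar\delta)\le\zeta/2$, and then choose $\varepsilon$ as before.

The normalized value function $W$ is a supremum of linear functions of the belief whose coefficients lie in $[-\bar U,\bar U]$. It is therefore $\bar U$-Lipschitz in the $\ell^1$ norm. Let $\pi'$ be the posterior after playing $a$ at $\pi$, and let $\bar q_a:=\sum_q\pi(q)q_a$. Under the agent's beliefs,
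\[
\E\Vert\pi'-\pi\Vert_1=2\sum_q\pi(q)\,|q_a-\bar q_a|\le8\kappa,
\]
so $|\E W(\pi')-W(\pi)|\le8\bar U\kappa$. Every history that an optimal policy can reach has positive subjective probability, so the policy satisfies the Bellman equation there. Hence its action $a$ satisfies
\[
(1-\delta)\Big[\max_{a'}U(a';\pi)-U(a;\pi)\Big]\le16\delta\bar U\kappa.
\]
The action is thus $\zeta/2$-optimal, and hence admissible, and the proof of Theorem \ref{thm:main} applies. \qed

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma \ref{lem:arith}]
Let $\nu:=|J|$ and $d(S):=\min_{j\in S}d_j$. In this proof, logarithms have base $2$, and $O(1)$ denotes a quantity bounded in terms of $\nu$ alone. Since $\sigma(S)\le\nu2^{-d(S)}$,
\begin{equation}\label{eq:up}
\sigma(S)\ge\theta\quad\Longrightarrow\quad d(S)\le\log(\nu/\theta).
\end{equation}
If the depths outside $S$ are nonnegative, the weights outside $S$ sum to at most $\nu$. In that case,
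\begin{equation}\label{eq:low}
\sigma(S)\le\theta\le1/2\quad\Longrightarrow\quad d(S)\ge\log\frac1{2\nu\theta}.
\end{equation}

\emph{Loops end.} By (R4), a run cannot stay in one state forever. If it stays in a loop forever, it therefore makes some go move of the loop infinitely often. In $\textsc{Raise}(S)$, (R4) then gives $\sigma(S)\to1$, and in $\textsc{Lower}(S,x)$ it gives $\sigma(S)\to0$. Both contradict (R1).

In $\textsc{Transfer}(j,T)$, suppose that the raising go move is made infinitely often. Then $w_j\to\infty$, and the move is made in infinitely many visits to the second state. At the first go move of a visit, the weights are those with which the first state was left, so $\sigma(T\cup\{j,\rg e\})\le\vartheta/4+2\vartheta<1/2$. The remaining weights are constant, so this bounds $w_j$, a contradiction. If only the lowering go move is made infinitely often, then $\sigma(T\cup\{\rg e\})\to0$, which contradicts (R1). The fragments below have no other cycles, so (i) follows.

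\emph{Raising.} Start $\textsc{Raise}(S)$ with normal weights. By \eqref{eq:low}, each go move starts with $d(S)\ge\log(1/(4\nu\vartheta))=\log3$, and so ends with $d(S)\ge0$. At the exit, $d(S)\le\log(2\nu/\vartheta)$ by \eqref{eq:up}. The loop thus keeps the weights normal and subtracts the initial value of $d(S)$, up to $O(1)$, from every depth in $S$.

\emph{Lowering.} Start $\textsc{Lower}(S,x)$ with nonnegative depths outside $S$. By \eqref{eq:up}, each go move starts and ends with $d(S)\le x+O(1)$. At the exit, $d(S)\ge x$ by \eqref{eq:low}. The final weights are therefore normal, and the final value of $d(S)$ is the larger of $x$ and its initial value, up to $O(1)$.

To normalize, use $\textsc{Lower}(J\setminus\{\rg o\},0)$, which proves (iii). To assign $x$ to $d_j$, use $\textsc{Raise}(\{j\})$ followed by $\textsc{Lower}(\{j\},x)$.

\emph{Transferring.} Starting with normal weights, run $\textsc{Raise}(\{\rg e\})$ and then $\textsc{Transfer}(j,T)$. Let $d^0$ denote the depths on entering the second loop, so that $d^0_{\rg e}=O(1)$.

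We claim that $d_j\ge0$ throughout, and that the weights are normal whenever the run is in the second state. Indeed, the first state changes only $T\cup\{\rg e\}$, and by \eqref{eq:low} these depths are nonnegative when it is left. Go moves in the second state preserve normality, as in \textsc{Raise}. The claim follows by induction.

The last visit to the second state begins with $\sigma(\{\rg e\})\le\vartheta/4$. Every go move in this visit has outcome $0$, which reduces the weights of $j$ and $\rg e$ by a common factor and so reduces $\sigma(\{\rg e\})$. At the exit $\sigma(\{j,\rg e\})\ge\vartheta/2$, so $\sigma(\{j\})\ge\vartheta/4$. By \eqref{eq:up}, the final value of $d_j$ is $O(1)$.

Let $Z$ be the net amount added so far to each depth in $T$. Conservation of \eqref{eq:conservation} gives
\[
Z=(d_j^0-d_j)+(d_{\rg e}-d^0_{\rg e}).
\]
At the exit, $d_j=O(1)$ and $d_{\rg e}\ge0$, so $Z\ge d^0_j-O(1)$. For the reverse inequality, note that $Z$ starts at zero and changes only at lowering go moves. After each of these, \eqref{eq:up} gives $d(T\cup\{\rg e\})\le C_1:=\log(48\nu/\vartheta)$. If this minimum is attained in $T$, then $Z\le C_1$, because the initial depths are nonnegative. If it is attained at $\rg e$, then $Z\le d^0_j+C_1$ by the display. So the final value of $Z$ is $d_j^0+O(1)$. We call this pair of loops \emph{moving $j$ to $T$}.

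\emph{Arithmetic.} The scratch registers are $\rg e,\rg v,\rg v',\rg v''$.
\begin{itemize}
\item To add $d_j$ to $d_i$, assign $0$ to $\rg v''$, move $j$ to $\{i,\rg v''\}$, and move $\rg v''$ to $\{j\}$.
\item To copy $j$ to $i$, assign $0$ to $i$ and add $d_j$ to it.
\item To double $d_j$, copy $j$ to $\rg v$ and add $d_{\rg v}$ to $d_j$.
\item To subtract $d_j$ from $d_i$, copy $j$ to $\rg v$ and run $\textsc{Raise}(\{i,\rg v\})$. This replaces $d_i$ by $d_i-\min\{d_i,d_j\}+O(1)$.
\end{itemize}
Each of these uses boundedly many loops, so its error is $O(1)$.

\emph{Comparison.} Copy $i$ to $\rg v$ and $j$ to $\rg v'$, and run $\textsc{Raise}(\{\rg v,\rg v'\})$. The resulting weights are normal, and satisfy $\sigma(\{\rg v,\rg v'\})\ge\vartheta/2$ and $d_{\rg v}-d_{\rg v'}=d_i-d_j+O(1)$. Now enter a raising state with set $\{\rg v\}$ and threshold $\vartheta/8$. The successor of its stop move answers that $d_i\le d_j$, and the successor of its go move answers that $d_i>d_j$. As in \textsc{Raise}, the weights stay normal.

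Until this state is left, $\sigma(\{\rg v\})$ can only fall. So if it is left by the stop move, then $\sigma(\{\rg v\})\ge\vartheta/16$ on entry. This gives $d_{\rg v}=O(1)$ on entry, and $d_i\le d_j+O(1)$. If it is left by the go move, the first go move was made at the entry weights, so these have $\sigma(\{\rg v\})\le\vartheta/4$ and $\sigma(\{\rg v'\})\ge\vartheta/4$. This gives $d_{\rg v'}=O(1)$, and $d_j\le d_i+O(1)$. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hard}]
Apply Theorem \ref{thm:main} with $\underline p=1/2$ and no perturbation. By the strong law, the events in (a)--(d) all occur a.s.\ on success, and a.s.\ none occurs on failure. So, for each prior, each property holds if and only if $n\in\INF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
The real exponential field is o-minimal: every subset of $\R$ defined by a formula of the stated kind is a finite union of points and intervals \citep{Wilkie}. Let $(u_n,Q_n)$ be the problem used in Corollary \ref{cor:hard}. Its entries are obtained from the threshold $\vartheta2^{-I_n}$, where $I_n=(3\cdot2^{n-1}-1)\Lambda$, by a fixed sequence of arithmetic operations and minima. So $n\mapsto(u_n,Q_n)$ is the restriction to the integers of a curve that is definable in this field. If a formula characterized one of the properties, substituting the curve into it would define a subset of $\R$ whose nonnegative integer points are exactly $\INF$. Then $\INF$ would be finite or cofinite, and hence decidable, a contradiction.
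\end{proof}

\end{document}
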